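\documentclass[a4paper,10pt]{article}
\usepackage[hmargin=30mm,vmargin=32mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}

\begin{document}
\title{\Large\bf Combinatorial manifolds with few vertices\\ and with transitive cyclic symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\subsection*{\centering Abstract}
{\em
We prove that a free action of $\Z_n$ on a closed PL manifold of dimension at least three is the vertex shift of an $n$-vertex combinatorial manifold whenever the quotient has a triangulation of bounded degree with at most $n/C$ facets. In dimension three this condition is also necessary, up to the value of the constant $C$. The same construction determines the minimal number of vertices of every closed $3$-manifold up to a universal factor: it is the square root of the triangulation complexity.

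As applications, we obtain triangulations with transitive cyclic symmetry of closed $4$-manifolds with arbitrary finitely presented fundamental group, of all lens spaces in all odd dimensions, and of the product of any closed PL manifold with the $3$-sphere.
}

\medskip\noindent
\textbf{MSC 2020:} {\bf 57Q15}; 57K30; 57S17; 05B10; 05D40

\noindent
\textbf{Keywords:} combinatorial manifold, transitive cyclic symmetry, vertex-minimal triangulation, triangulation complexity, stacked ball, Sidon set

\section{Introduction}

The search for good triangulations of a manifold has long been guided by two wishes: there should be few vertices, and there should be many symmetries. For surfaces the first wish is completely understood, since the least number of vertices is given by Heawood's square root formula, with three exceptions \cite{Ri,JR}. For $3$-manifolds there are lower bounds from homology, constructions for particular classes, and exact values in particular cases \cite{Lu,LSS,Wa}.

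The simplest way of meeting the second wish is a {\em cyclic} combinatorial manifold, that is, one with vertex set $\Z_n$ which is invariant under $v\mapsto v+1$. Such a complex is determined by the star of one vertex. The known examples come from enumeration and from explicit families.
\begin{itemize}
\item K\"uhnel and Lassmann construct cyclic sphere bundles, tori and related manifolds \cite{KL1,KL2}.
\item K\"ohler and Lutz enumerate vertex-transitive manifolds with few vertices \cite{KoL}. Spreer finds that the cyclic $3$-manifolds with at most $22$ vertices have $67$ topological types, and gives criteria for extending an example to an infinite family \cite{Sp}.
\item Burton and Spreer construct cyclic Seifert fibred spaces, including the Brieskorn homology spheres $\Sigma(p,q,r)$, and ask how far their method reaches \cite{BS}.
\end{itemize}
Behind this work lies the question of which topological properties are compatible with transitive cyclic symmetry \cite[Section 4]{Sp}. Our main result gives a general answer for free actions: it is enough that the quotient is small compared with the group. The {\em degree} of a vertex is its number of neighbours.

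\begin{theorem}\label{thm:cyclic}
For all $d\geq3$ and $\Delta$ there is a constant $C$ with the following property. Let $\Z_n$ act freely by PL homeomorphisms on a closed connected PL $d$-manifold $M$. Suppose that $M/\Z_n$ is triangulated by a combinatorial manifold with at most $n/C$ facets and all degrees at most $\Delta$. Then $M$ is equivariantly PL homeomorphic to a cyclic combinatorial manifold with $n$ vertices.
\end{theorem}

Without the group action, the construction compresses triangulations.

\begin{theorem}\label{thm:few}
For all $d\geq3$ and $\Delta$ there is a constant $C$ such that every closed connected combinatorial $d$-manifold with $t$ facets and all degrees at most $\Delta$ is PL homeomorphic to a combinatorial manifold with at most $C\sqrt t$ vertices.
\end{theorem}

In dimension three both results are sharp for every manifold, up to the constant. Let $c(M)$ be the {\em triangulation complexity} of $M$, the least number of tetrahedra from which $M$ can be obtained by pairing faces. Let $v(M)$ be the least number of vertices of a combinatorial manifold homeomorphic to $M$.

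\begin{theorem}\label{thm:three}
There is a universal constant $C$ such that the following holds for every closed connected $3$-manifold $M$.
\begin{enumerate}[(i)]
\item $\sqrt{2c(M)}\leq v(M)\leq C\sqrt{c(M)}$.
\item A free PL action of $\Z_n$ on $M$ is conjugate to the vertex shift of a cyclic combinatorial manifold if $c(M/\Z_n)\leq n/C$, and only if $c(M/\Z_n)<n/2$.
\end{enumerate}
Moreover, closed connected combinatorial $3$-manifolds with at most $n$ vertices have $2^{\Theta(n^2\log n)}$ topological types.
\end{theorem}

Thus estimates of triangulation complexity translate into estimates of vertex numbers. For instance, by \cite{LP}, the lens space $\operatorname{L}(p,q)$ needs $\Theta(\sqrt{a_1+\dots+a_k})$ vertices, where $[a_1,\dots,a_k]$ is the continued fraction of $p/q$, $0<q<p$.

In higher dimensions, Theorem~\ref{thm:cyclic} shows that transitive cyclic symmetry is very common.

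\begin{theorem}\label{thm:examples}
\begin{enumerate}[(i)]
\item For every finitely presented group $\pi$ and all large $n$, there is a closed cyclic combinatorial $4$-manifold with $n$ vertices and fundamental group $\pi$.
\item Let $P$ be a sphere or lens space of odd dimension at least three, or the moment-angle manifold of a simple polytope. Let $X$ be any closed connected PL manifold, possibly a point. Then $X\times P$ has a cyclic triangulation with $n$ vertices for all large primes $n$.
\item The groups $\operatorname{SU}(k)$, $\operatorname{Sp}(k)$ and $\operatorname{SO}(2k)$, $k\geq2$, have infinitely many cyclic triangulations.
\end{enumerate}
\end{theorem}

The idea is to identify vertices by contracting edges. We arrange the vertices in $O(\sqrt t)$ paths, called {\em rows}, and join each row by triangulated strips to a bounded number of further paths, called {\em tapes}. Every vertex on a row is then contracted into a vertex on a tape. This has to preserve the order along each row and must not create multiple edges, which is a scheduling problem. In the cyclic case, the tapes are placed in a single orbit in advance. The new vertices needed for this are few enough to be put on the rows as well.

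Several ingredients have precedents. The use of stacked balls through all vertices, and the substitution of new vertices for repeated ones, go back to Walkup \cite{Wa}, see also \cite{Sw}. Newman reduces vertex numbers of simplicial complexes by identifications found with the local lemma \cite{New}; these preserve torsion in homology but not the topological type. Our scheduling argument adapts the packet routing method of Leighton, Maggs and Rao \cite{LMR}, in the form given by Rothvo\ss\ \cite{Ro}. We make no attempt to estimate the constants.

\section{Preliminaries}

\subsection{Combinatorial manifolds}\label{sec:prelim}

Except in the definition of $c(M)$, a triangulation is a combinatorial manifold. See \cite{RS} for the basic facts of PL topology. A {\em ridge} is a face of codimension one, and the {\em dual graph} joins facets which share a ridge. A {\em stacked ball} is built from a simplex by repeatedly attaching a facet with a new vertex along a boundary ridge. The word {\em bounded} and the symbol $O(\cdot)$ refer to constants depending only on $d$ and $\Delta$.

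We write the action of $\Z_n$ additively, and perform each modification simultaneously on all translates. Replacing a ball, whose facets lie in distinct orbits, by a ball with the same boundary preserves the equivariant PL type. To {\em cone} a ball without interior vertices is to replace it by the cone over its boundary with a new apex. This always gives a simplicial complex. If $D$ is a ball of full dimension in the link of a face $F$, then coning $F*D$ has the effect of coning $D$ in this link.

Let $Z$ be a subcomplex of a PL cell decomposition of a manifold, containing the boundary. The {\em derived subdivision relative to $Z$} has cells $\tau*\hat\sigma_1*\dots*\hat\sigma_k$, where $\tau$ is empty or a cell of $Z$, the cells $\sigma_i$ are not in $Z$, and $\tau\subset\sigma_1\subset\dots\subset\sigma_k$. After two such subdivisions, each vertex $\hat\sigma$ outside $Z$ is joined in $Z$ to a single closed cell $\sigma\cap Z$, possibly empty, which we call its {\em trace}. The facets disjoint from $Z$ then form a manifold which contains all vertices outside $Z$ and is a deformation retract of the complement of $Z$.

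A triangulation of the boundary of a compact PL manifold extends to the interior \cite{Ar}. Suppose that a manifold is cut into pieces along a simplicial complex, that the pieces with their triangulated boundaries come from a fixed finite list, and that each vertex lies in boundedly many pieces. Fix an extension for each member of the list, and subdivide it twice relative to its boundary. This gives a triangulation of bounded degree with boundedly many facets per piece. We refer to this as {\em using finitely many models}.

\subsection{Edge contractions}

An edge $uy$ of a closed combinatorial manifold satisfies the {\em link condition} if $\sigma\cup uy$ is a face whenever $\sigma\cup u$ and $\sigma\cup y$ are faces. Contracting $u$ into $y$ then replaces the star of $u$ by a ball with the same boundary, cf.\ \cite{Ne}. If $u$ is not adjacent to a translate of itself, the stars of its translates have disjoint interiors.

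\begin{lemma}\label{lem:contract}
Let $X$ be a closed combinatorial manifold with a free action of $\Z_n$, $n\geq1$, and let $\lambda$ be an equivariant retraction of its vertex set onto a subset $O$. Suppose that the following holds.
\begin{enumerate}[(a)]
\item Each $u\notin O$ is adjacent to $\lambda(u)$ and to no translate of itself. The link of the edge $u\lambda(u)$ is an induced subcomplex of the link of $\lambda(u)$.
\item No other edge is mapped to a vertex. The edges mapped onto a given edge are either a single edge, or two sides $uv$, $\lambda(u)v$ of a triangle $u\lambda(u)v$, or three sides $\lambda(u)v$, $uv$, $u\lambda(v)$ of two triangles $u\lambda(u)v$, $uv\lambda(v)$.
\end{enumerate}
Then $\lambda(X)$ is a combinatorial manifold which is equivariantly PL homeomorphic to $X$.
\end{lemma}

\begin{proof}
Contract the edges $u\lambda(u)$ one at a time, orbit by orbit. Suppose that $u$ is next, put $y=\lambda(u)$, and let $\sigma\cup u$ and $\sigma\cup y$ be faces of the current complex, with $\sigma$ non-empty and disjoint from $uy$. Lift $\sigma\cup y$ to a face $\sigma'\cup y'$ of $X$ of the same dimension. Then $y'\neq u$. For each $v\in\sigma'$, the edge $y'v$ has the same image under $\lambda$ as an edge at $u$ other than $uy$. By (b), $y'=y$ and $uyv$ is a triangle. By (a), $\sigma'\cup uy$ is a face. So the link condition holds at every step.
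\end{proof}

\subsection{Sidon sets and the local lemma}

A set of integers is a {\em Sidon set} if each non-zero difference determines the ordered pair it comes from. There are Sidon sets with $m$ elements in an interval of length $O(m^2)$ \cite{ET}.

We use the following form of the Lov\'asz local lemma \cite{AS}. Consider finitely many events determined by independent random variables. Suppose that, for each event, the probabilities of the events sharing a variable with it (itself included) sum to at most $1/4$. Then with positive probability none of the events occurs.

\section{Arranging the vertices in rows}

\subsection{Stacked balls through prescribed faces}

\begin{lemma}\label{lem:tree}
Let $\mathcal T$ be a tree in the dual graph of a combinatorial $k$-manifold, $2\leq k\leq d$. Choose pairwise disjoint proper faces of facets of $\mathcal T$, none of which is a ridge crossed by $\mathcal T$. By coning balls inside the union of these facets, we can produce a stacked ball $B$ of bounded degree with $O(|\mathcal T|)$ facets such that:
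\begin{enumerate}[(i)]
\item the chosen faces lie in $\partial B$, and the other vertices of $B$ are exactly the new vertices;
\item each new vertex has bounded degree and is assigned to a facet of $\mathcal T$ containing all its old neighbours, with boundedly many new vertices per facet.
\end{enumerate}
This can be done equivariantly if the facets of $\mathcal T$ lie in distinct orbits.
\end{lemma}

We say that the chosen faces are {\em kept}.

\begin{proof}
Let $\{b_0,\dots,b_k\}$ be a facet of $\mathcal T$. Cone it with apex $w_0$, cone $\{w_0,b_1,\dots,b_k\}$ with apex $w_1$, and so on. This divides the facet into a {\em core} $\{w_0,\dots,w_k\}$ and $k+1$ {\em prisms}. The $j$-th prism has facets
\[
\{w_0,\dots,w_i,b_i,\dots,b_k\}\setminus\{w_j,b_j\},\qquad i\neq j.
\]
It is a stacked ball leading from an old ridge to a ridge of the core. The two prisms at a ridge crossed by $\mathcal T$ are regarded as one. If old vertices in different prisms were distinct, the union of all cores and prisms would be a stacked ball of bounded degree.

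Assign each kept face to a prism containing it. Let $b$ be an old vertex of a prism $P$ which is in no face assigned to $P$. Its star in $P$ is a ball $b*\Lambda$. Cone this ball with apex $w$. The cone contains $w*\Lambda$, so we may substitute $w$ for $b$ in $P$. When all these substitutions are done, distinct vertices of the abstract stacked ball are distinct in the manifold. Properties (i) and (ii) hold by construction.
\end{proof}

Note that the ridges corresponding to the edges of $\mathcal T$ are pairwise disjoint in $B$, and cut $B$ into pieces of bounded size.

\begin{lemma}\label{lem:hub}
Let $B$ be a $d$-ball of bounded degree with $m$ facets, and let $\rho$, $\rho'$ be disjoint boundary ridges. Fix faces $\rho=\rho_0\supset\dots\supset\rho_{d-2}$ with $|\rho_k|=d-k$, and similarly for $\rho'$. Let $\mathcal E$ be a set of edges, disjoint from each other and from $\rho\cup\rho'$. By coning balls we can retriangulate $B$ with $O(m)$ facets so that, for a face $H=\{f_1,\dots,f_{d-1}\}$ of new vertices:
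\begin{enumerate}[(i)]
\item the link of $H$ is a cycle containing $\mathcal E$ and the edges $\rho_{d-2}$, $\rho'_{d-2}$, and its vertices outside these two edges are all the vertices outside $H\cup\rho\cup\rho'$;
\item $\{f_1,\dots,f_{k+1}\}\cup\rho_k$ and $\{f_1,\dots,f_{k+1}\}\cup\rho'_k$ are facets for $0\leq k\leq d-2$;
\item all vertices outside $H$ have bounded degree.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $F_k=\{f_1,\dots,f_k\}$. We construct stacked $(d-k)$-balls $B_k$ of bounded degree in the link of $F_k$. The boundary of $B_k$ contains $\rho_k$, $\rho'_k$ and $\mathcal E$, and the vertices of $B_k$ outside $\rho_k\cup\rho_k'$ are all the current vertices outside $F_k\cup\rho\cup\rho'$. Lemma~\ref{lem:tree}, applied to a spanning tree of $B$, gives $B_0$.

Given $B_k$, cone $F_k*B_k$ with apex $f_{k+1}$. The link of $F_{k+1}$ is the sphere $\partial B_k$. If $k=d-2$, we are done. Otherwise this sphere has dimension at least two. Its dual graph stays connected if we remove the disjoint facets $\rho_k$, $\rho'_k$ and forbid crossing edges of $\mathcal E$. Apply Lemma~\ref{lem:tree} to a spanning tree of this graph, keeping $\rho_{k+1}$, $\rho'_{k+1}$, $\mathcal E$ and the remaining vertices outside $\rho_k\cup\rho_k'$. Realise each coning by taking the join with $F_{k+1}$. This gives $B_{k+1}$, and leaves the facets in (ii) untouched.
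\end{proof}

\subsection{The ball $A$}

Let $C_8$ be an $8$-cycle with opposite edges $\rho_{d-2}$ and $\rho'_{d-2}$. The two edges disjoint from these are called {\em row edges}. The union of $H*C_8$ and the facets in Lemma~\ref{lem:hub}(ii) is a ball with boundary ridges $\rho$ and $\rho'$. Glue $R$ copies of this ball in a chain, matching each $\rho'_k$ with $\rho_k$ in the next copy. The result is a ball $A^0$ with $2R$ row edges, and all its vertices and row edges lie on its boundary. From now on $\rho$ denotes the first ridge of the chain.

We will subdivide each row edge into a path
\begin{equation}\label{eq:row}
e,\ (x_1,a_1^1,a_1^2,a_1^3),\ \dots,\ (x_m,a_m^1,a_m^2,a_m^3),\ e',
\end{equation}
called a {\em row} of length $m\geq1$. Its interior vertices are {\em row vertices}, and the $a_i^\alpha$ are {\em auxiliary}.

\begin{lemma}\label{lem:rows}
Let $X$ be a closed combinatorial $d$-manifold with a free action of $\Z_n$, $n\geq 1$. Let $Z$ be the subcomplex induced on an invariant vertex set $O$. Suppose that vertices outside $O$ have bounded degree and are not adjacent to their translates. Let $\gamma$ be a walk of length $\ell\geq R$ in the dual graph, which starts at a ridge $\rho$ of $Z$, uses no facet and crosses no ridge of $Z$, and visits every other orbit of facets at least once and boundedly often.

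Then we can modify $X$ outside $Z$ so that it contains a ball $A$ with first ridge $\rho$, obtained from $A^0$ by subdividing the row edges into rows of length $O(\ell/R)$, such that:
\begin{enumerate}[(i)]
\item $A$ meets $O$ in the vertices of $\rho$ and contains exactly one vertex of every orbit outside $O$. These are not adjacent to their translates, and row vertices have bounded degree.
\item All neighbours of a vertex of $A^0$ outside $\rho$ lie in $A$, and they meet boundedly many rows. An end of a row has no neighbour on another row.
\item All neighbours of an auxiliary vertex are vertices of $A^0$ or lie on its own row. Its auxiliary neighbours lie in its own quadruple.
\item A vertex of $O$ has $O(1)$ neighbours among the row vertices for each visit of $\gamma$ to a facet containing it, and has no other neighbours among them.
\end{enumerate}
\end{lemma}

\begin{proof}
As $d\geq3$, the passages of $\gamma$ through a facet of the quotient can be drawn as disjoint arcs. There are finitely many configurations. So after boundedly many derived subdivisions relative to $Z$, we can follow $\gamma$ by a path whose facets lie in distinct orbits. Extend it to a tree containing one facet from each orbit outside $Z$, with every added branch lying within one old facet.

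Apply Lemma~\ref{lem:tree}, keeping $\rho$ and one vertex from each orbit outside $O$. Apply it a second time to the resulting stacked ball, keeping $\rho$ and all other vertices, but keeping nothing in one dead-end prism at the end of the path. We obtain a stacked ball which follows $\gamma$. The vertices created by the second application have all their neighbours in this ball. Use disjoint ridges formed by such vertices to divide it into a chain of $R$ balls with $O(\ell/R)$ facets each. The last ridge of the chain is the end of the dead-end prism.

Apply Lemma~\ref{lem:hub} to each of these balls. Apart from $\rho_{d-2}$ and $\rho'_{d-2}$, the link of $H$ consists of two arcs. Coning a facet $H\cup xx'$ inserts a new vertex between $x$ and $x'$, adjacent only to $H$, $x$ and $x'$. In this way we insert the vertices $e$, $e'$, $a_i^\alpha$ of (\ref{eq:row}) into each arc, and also $x_1$ if the arc has no interior vertex. The stars of the faces $H$ and the facets of Lemma~\ref{lem:hub}(ii) now form $A$.

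Properties (i)--(iii) hold by construction. For (iv), note that the neighbours in $O$ of a vertex outside $O$ in the relative subdivision lie in every old facet containing that vertex, and then use Lemma~\ref{lem:tree}(ii).
\end{proof}

\section{Tapes and ladders}

\subsection{A second triangulation of $A$}\label{sec:gadget}

Besides $R$, the construction has integer parameters $L\geq R$, $K\geq 1$ and a bounded $\kappa\geq4$.

Apply Lemma~\ref{lem:hub} to $A^0$, with the row edges as $\mathcal E$. Subdivide the interior of the resulting face $H$ so that it contains $\kappa$ disjoint edges, the {\em tape edges}. Each row edge spans a tetrahedron with each tape edge. Cut this tetrahedron in two along a quadrilateral $2$-cell which has these two edges as opposite sides. Let $Z_0$ be the union of $\partial A^0$ and the quadrilaterals. The other two sides of a quadrilateral lie in no further $2$-cell of $Z_0$, so the complement of $Z_0$ is connected. Perform two derived subdivisions relative to $Z_0$. There are now $O(R)$ cells.

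Subdivide the $\alpha$-th tape edge into a path, the {\em tape} $\alpha$. It contains vertices
\[
(\alpha,j,k),\qquad 1\leq j\leq5L,\quad 1\leq k\leq K,
\]
called {\em slots}, in lexicographic order. Slots alternate with further interior vertices, called {\em spacers}, beginning and ending with a spacer. We call $j$ the {\em position} of the slot.

Take a spanning tree of the facets disjoint from $Z_0$. Extend it to $\rho$ through facets meeting $Z_0$ only in $\rho$. Extend it to each tape, and along that tape, through facets meeting $Z_0$ only in the tape. Apply Lemma~\ref{lem:tree}, keeping $\rho$ and all interior vertices. We obtain a stacked ball $T$ which meets $\partial A^0$ in $\rho$ and contains all interior vertices. It has $q=O(KL)$ vertices, and the bound on its degrees depends only on $d$.

Finally, subdivide the row edges as in $A$, and triangulate each quadrilateral as a {\em ladder}: without interior vertices, and with all diagonals running from the row to the tape. Extend these subdivisions by joins. This gives a triangulated ball $\G$ whose boundary $\partial A$ is an induced subcomplex. It is essential that {\em $T$ depends neither on the lengths of the rows nor on the ladders}.

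For each vertex $v$ of $A^0$ outside $\rho$, let $\lambda(v)$ be the midpoint of an edge of the first derived subdivision which joins $v$ to a vertex outside $Z_0$. Its trace is $\{v\}$. From the description of the derived subdivision we read off:
\begin{quote}
(V) The vertices $\lambda(v)$ are pairwise non-adjacent. The common neighbours of $v$ and $\lambda(v)$ are the vertices of the link of $v\lambda(v)$, and this link is induced in the link of $\lambda(v)$.
\end{quote}
The construction of $T$ does not affect (V), since it does not touch the star of $v$.

\subsection{Labels}\label{sec:labels}

Vertices of $T$ other than slots are called {\em plain}. Choose distinct positive multiples $r(\alpha,k)$ of $3$ which, together with $0$, form a Sidon set. Let $Q$ be a multiple of $3$ exceeding four times their maximum. Assign distinct elements $s(p)$ and $s(\alpha,j)$ of a Sidon set in $[0,O(q^2)]$ to the plain vertices $p$ and the pairs $(\alpha,j)$. Define
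\[
y(p)=Q\,s(p),\qquad y(\alpha,j,k)=Q\,s(\alpha,j)+r(\alpha,k).
\]
We assume that these labels lie in $[0,n/10]$, regard them as elements of $\Z_n$, and write $Y$ for the set of all labels. A difference of labels determines the difference of the values of $s$ and that of the values of $r$. Hence:
\begin{quote}
(S) If $a\neq b$ are not two slots of the same tape, then no other ordered pair has difference $y(a)-y(b)$.
\end{quote}
In particular, this applies to all edges of $T$.

\subsection{Placing $T$ in one orbit}

\begin{lemma}\label{lem:place}
Let $\Z_n$ act freely on the closed connected PL $d$-manifold $M$, and let $N=M/\Z_n$ have a triangulation of bounded degree with $t$ facets. Then $M$ has an invariant triangulation with an orbit $O=\Z_n$ of vertices, on which the induced subcomplex $Z$ is the union of the translates of $y(T)$. The hypotheses of Lemma~\ref{lem:rows} hold for a walk $\gamma$ which starts at $y(\rho)$ and has length $O(t+q\log n+\log^3n)$. All vertices of $O$ met by $\gamma$ lie in $y(\rho)\cup(Y+1)$, and each is met boundedly often. None of the bounds depends on $\kappa$, $K$ or $L$.
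\end{lemma}

\begin{proof}
The covering assigns to each loop in $N$ an element of $\Z_n$, its {\em holonomy}.

\smallskip
{\em Step 1: moving graphs.} Fix a triangulated $d$-ball $U$ with a large bounded number of boundary ridges, far apart from each other. A {\em thickening} of a graph $\Gamma$ of bounded degree consists of one copy of $U$ for each vertex, glued along these ridges as prescribed by the edges. A {\em move} replaces $\Gamma$ by a graph $\Gamma'$ with a map $\Gamma'\to\Gamma$ that sends edges to walks of bounded length and uses each vertex boundedly often.

A thickening of $\Gamma$ can be retriangulated relative to its boundary, with bounded degree and $O(|\Gamma|)$ facets, so that its interior contains a thickening of $\Gamma'$ in the given homotopy class. To see this,    suppose first that edges are mapped to edges or vertices. Subdivide each gluing ridge so that its interior contains a small ridge for each edge of $\Gamma'$ passing through it. In each copy of $U$, join the small ridges by thin copies of $U$ as prescribed by $\Gamma'$. This is possible as $d\geq3$. Triangulate the complements using finitely many models. In general, do this for a subdivision of $\Gamma'$. Then group the copies of $U$ into bounded balls, one for each vertex of $\Gamma'$, and place a single thin copy in each ball in the same way.

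In a sequence of moves each vertex belongs to at most two of the nested layers, so degrees stay bounded. We can start with the dual graph of $N$, letting the facets play the role of $U$.

\smallskip
{\em Step 2: producing prescribed holonomies.} At most $\log_2n$ fundamental cycles of the dual graph suffice to generate $\Z_n$. Pass to a connected subgraph formed by these cycles and paths in the spanning tree. It has $O(\log n)$ vertices of degree other than two. Repeatedly halving the lengths of the arcs between them, we reach a graph of size $O(\log n)$ at a cost of $O(t+\log^2n)$ facets.

One move replaces two loops at a vertex, of holonomies $(g,h)$, by loops of holonomies $(g+\varepsilon h,2h)$, where $\varepsilon\in\{0,1\}$. So $O(\log n)$ moves add any multiple of $h$ to $g$. Also, in $O(\log n)$ moves we can create at a base vertex a loop following any given fundamental cycle, by sliding one end of a new edge around it. Hence at a cost of $O(\log^3n)$ facets we reach a single loop of holonomy $1$.

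Cut $T$ along disjoint ridges into bounded pieces, indexed by a tree of bounded degree. Contracting a maximal matching among the edges with an end of degree at most two shrinks this tree by a constant factor and does not increase its maximal degree. Reversing a sequence of such contractions, we pass at a cost of $O(q)$ facets from the single loop to this tree with a loop of holonomy $1$ at each vertex. After $O(\log n)$ further moves, each of cost $O(q)$, every vertex of the tree carries a bounded number of loops with any holonomies we wish.

\smallskip
{\em Step 3: identifying the vertices of $T$.} Using finitely many models, place the pieces of $T$ in the last thickening so that they form a copy of $T$. Choose a spanning tree of the edge graph of $T$. For each of its edges $ab$, include in the model an edge path from $a$ to $b$, of length at least two, which runs through a loop of its own. We call these paths {\em ties}; their interiors are disjoint from each other and from $T$. Fix a lift $\tilde T$ of $T$ to $M$. We prescribe the holonomies so that the lifted tie starting at $\tilde a$ ends at $\tilde b+y(a)-y(b)$. We also retain a loop of holonomy $1$ next to $\rho$.

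Let $W$ be the union of $T$ and the ties. Perform two derived subdivisions of $N$ relative to $W$ and lift to $M$. The ties form a tree in $N$. Contract its edges into a root one after another, and in $M$ contract the corresponding orbits of edges. The vertex removed at each step is not adjacent to a translate of itself. In the end the preimage of $W$ has a single orbit $O$ of vertices, which we identify with $\Z_n$ so that $\tilde a=y(a)$.

We check the link condition for an edge $uv$ about to be contracted. Let $\tau\cup u$ and $\tau\cup v$ be faces, with $\tau\neq\emptyset$. If $\tau$ has a vertex $\hat\sigma$ not over $W$, choose it with $\sigma$ minimal. Then $u$, $v$ and all vertices of $\tau$ over $W$ come from the trace of $\hat\sigma$, so $\tau\cup uv$ is a face. Otherwise $uv$ lies in a $3$-cycle of edges over $W$. If none of them comes from $T$, the ties contain a cycle. If one or two do, then the full contraction collapses a lifted edge of $T$ or identifies two of them. This contradicts (S).

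\smallskip
{\em Step 4: the walk.} Before the contraction, consider $\tilde T+1$ together with the lifted ties starting on it, without their final vertices. Let $S$ be the set of vertices not over $W$ which are adjacent to a vertex of this set. It spans a connected graph, as $d\geq3$. After the contraction, the facets meeting $S$ are therefore connected in the dual graph. They include a translate of each facet outside $Z$ which meets $O$, and boundedly many facets of any orbit. Their vertices in $O$ lie in $Y+1$, and each lies in boundedly many of them, because the ties have bounded length.

Start at $y(\rho)$ and move through facets meeting $O$ only in $y(\rho)$ to a facet disjoint from $O$. Go around the retained loop, avoiding $O$, to a facet meeting $S$. Traverse a spanning tree of the facets meeting $S$, ending at one disjoint from $O$. Finally, lift a traversal of a spanning tree of the facets of $N$ disjoint from $W$. This is the required walk.
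\end{proof}

\section{A scheduling lemma}

\begin{lemma}\label{lem:schedule}
For every $D$ there is a constant $\mu$ with the following property. Consider a multigraph of degree at most $D$ whose vertices are partitioned into at most $DL$ sequences, called tracks, of length at most $L$. Suppose that every edge $e=uv$ joins different tracks and carries an injective function $\phi_e$ on $\{1,\dots,5L\}^2$.

Then we can choose positions $j(u)\in\{1,\dots,5L\}$, increasing by $1$, $2$ or $3$ at each step along each track, so that any value $z$ equals $\phi_e(j(u),j(v))$ for at most $\mu$ edges.
\end{lemma}

\begin{proof}
In this proof constants depend on $D$. Let $w_*$ be a large constant. We may assume $L\geq w_*$, since otherwise the number of edges is bounded. Put $w_i=L^{(3/4)^i}$ and $b_i=w_i^{5/4}$ for $0\leq i\leq m$, where $m$ is maximal with $w_m\geq w_*$.

For each track and each {\em level} $i$, choose independent uniform values in $\{1,\dots,\lceil w_i\rceil\}$ at the multiples of $b_i$, and let $\xi_i$ be their piecewise linear interpolation. Give the $x$-th vertex of the track the position
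\[
2x+\Big\lfloor\sum_i\xi_i(x)\Big\rfloor .
\]
For large $w_*$ we have $\sum_i w_i/b_i\leq1$ and $\sum_i\lceil w_i\rceil\leq3L$. So the range and the increments are as required, whatever the values.

We fix the values level by level. Suppose that levels below $i$ are fixed. Let $p_i(e,z)$ be the conditional probability that $e$ receives the value $z$, and put $X_i(z)=\sum_ep_i(e,z)$. The position of a vertex involves at most two variables per level, and one of these has coefficient at least $1/2$. The two ends of an edge are independent. Therefore
\begin{equation}\label{eq:prob}
p_i(e,z)=0\qquad\text{or}\qquad w_i^{-20}\leq\prod_{k\geq i}\lceil w_k\rceil^{-4}\leq p_i(e,z)\leq4w_i^{-2}.
\end{equation}
In particular $X_0(z)\leq2D^2$. We claim that, for $i<m$, level $i$ can be fixed so that
\begin{equation}\label{eq:load}
X_{i+1}(z)\leq X_i(z)+w_i^{-1/16}\qquad\text{for all }z.
\end{equation}
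As $\sum_iw_i^{-1/16}\leq1$, we may assume by induction that $X_i(z)\leq2D^2+1$.

As a function of level $i$, the sum $X_{i+1}(z)$ has mean $X_i(z)$. Its terms lie in $[0,\beta]$ with $\beta=4w_i^{-3/2}$, so their variances have sum $V=O(\beta)$. Each term shares variables with fewer than $\chi=O(b_i)$ others. By Janson's inequality \cite[Theorem 2.3]{Ja}, such a sum exceeds its mean by $\varepsilon$ with probability at most $\exp(-8\varepsilon^2/(25\chi(V+\beta\varepsilon/3)))$. Thus (\ref{eq:load}) fails for a given $z$ with probability at most $\exp(-\Omega(w_i^{1/8}))$.

By (\ref{eq:prob}), only $O(w_i^{20})$ edges can still receive the value $z$. A variable of level $i$ affects $O(b_i)$ edges, and each of these can still receive only $O(w_i^2)$ values. So each failure event shares variables with $O(w_i^{24})$ others. For large $w_*$ the local lemma proves the claim.

Fix level $m$ arbitrarily. Each edge which receives the value $z$ contributed at least $w_m^{-20}$ to $X_m(z)\leq2D^2+1$, and $w_m<w_*^{4/3}$.
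\end{proof}

\section{Proof of Theorems \ref{thm:cyclic} and \ref{thm:few}}

We prove Theorem~\ref{thm:cyclic} in three steps: we insert the ball $\G$, we choose a slot for each row vertex, and we verify the hypotheses of Lemma~\ref{lem:contract}.

\subsection{Inserting $\G$}

We choose constants in the following order: $\kappa$ and $C_1$ large, then $K$ large, then $\varepsilon>0$ small, and finally $C$ large. Put $R=\lfloor\varepsilon\sqrt n\rfloor$ and $L=C_1R$. The labels are $O(QK^2L^2)$, so they lie in $[0,n/10]$. Since $n\geq Ct$, we have $t+q\log n+\log^3n\leq3R^2$.

Apply Lemmas~\ref{lem:place} and \ref{lem:rows}, and identify $T$ with $y(T)$. The rows have length $O(R)$, with a constant independent of our choices, hence at most $L$. The balls $T$ and $A$ meet in the ridge $\rho$, so their union is a ball. For any choice of ladders, the closure of $\G\setminus T$ is a ball with the same boundary. Replace $T\cup A$ by this ball, and call the result $X$.

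We check that $X$ is a simplicial complex. Different translates of $\G$ share no edge, by Lemma~\ref{lem:rows}(i) and (S). Consider a face of the inserted ball which was already a face before. If its vertices lie in $A$, it lies in $\partial A$, since $\partial A$ is induced in $\G$. Otherwise it has a vertex in $Y\setminus\rho$. Such a vertex had no neighbour in $A\setminus\rho$, by Lemma~\ref{lem:rows}(ii),(iv) and because $Y\cap(Y+1)=\emptyset$. So the face lies in $Z$, and by (S) in $T$. In both cases it belongs to the common boundary of the two balls.

Every orbit of edges of $X$ has a representative of one of the following types.
\begin{enumerate}[(I)]
\item An edge from $u$ to $u'+\omega$, where $u\neq u'$ are row vertices and $\omega\in\Z_n$.
\item An edge from a row vertex to a vertex of $Y+1$.
\item An edge with both ends in $\G$, at most one of them a row vertex.
\end{enumerate}
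Each row vertex is involved in boundedly many edges of types (I) and (II), and each vertex of $Y+1$ in boundedly many of type (II).

\subsection{Classes, positions and ladders}

Give the auxiliary vertex $a_i^\alpha$ the {\em class} $\alpha$. Give the other row vertices classes in $\{4,\dots,\kappa\}$ greedily, so that the ends of an edge of type (I) have different classes, and no vertex of class $\alpha$ is adjacent to $y+1$ for a slot $y$ of tape $\alpha$.

For each row and each class $\alpha$, take a track with one vertex for each quadruple of the row. For a row vertex $u$, write $j_\alpha(u)$ for the position of its quadruple on this track. We apply Lemma~\ref{lem:schedule} with two kinds of edges.
\begin{itemize}
\item For each quadruple and classes $\alpha\neq\beta$, join its vertices on the two tracks, with $\phi(j,j')=(\alpha,\beta,j,j')$.
\item For each edge of type (I), where $u$, $u'$ have classes $\alpha$, $\beta$, join the corresponding vertices on the tracks of these classes. Partition $\Z_n$ into intervals of length $Q$ and at most one shorter interval, and let $\phi(j,j')$ be the interval containing $Q(s(\alpha,j)-s(\beta,j'))-\omega$. This is injective by the Sidon property.
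\end{itemize}
The resulting bound $\mu$ does not depend on $K$. Neither do the implied constants below.

Now choose $k(u)\in\{1,\dots,K\}$ independently and uniformly for all row vertices. For $u$ of class $\alpha$, let $\lambda(u)$ be the slot $(\alpha,j_\alpha(u),k(u))$. Together with Section~\ref{sec:gadget}, this defines an equivariant retraction $\lambda$ onto $O$, which is injective on each row.

Put $1^*=2$, $2^*=3$, and $\alpha^*=1$ for $\alpha\geq3$. Note that $\alpha^*\neq\alpha$ and $\alpha^{**}\neq\alpha$. We describe the ladder between a row and the tape $\alpha$ by moving the two ends of a diagonal forward along the row and the tape. Let $u_i=a_i^\alpha$ if $\alpha\leq3$, and $u_i=x_i$ otherwise. Let $t_i=\lambda(u_i)$ if $u_i$ has class $\alpha$, and $t_i=(\alpha,j_\alpha(u_i),1)$ otherwise. The end on the tape moves only as follows.
\begin{itemize}
\item At $e$ it advances to the spacer before $t_1$, and at $e'$ to the end of the tape.
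\item At the vertex of class $\alpha^*$ between $u_i$ and $u_{i+1}$, it advances to the spacer before $t_{i+1}$.
\item If $u_i$ has class $\alpha$, it steps onto $t_i$ at the predecessor $u_i^-$ of $u_i$, and onto the next spacer at the successor $u_i^+$.
\end{itemize}
Thus, for $u$ of class $\alpha$, this ladder joins $u$ only to $\lambda(u)$, and joins $\lambda(u)$ only to $u^-$, $u$ and $u^+$. Any other diagonal from a row vertex $w$ to a slot is called a {\em fan edge}. Here $w$ has class $\alpha^*$, and the position of the slot differs from $j_\alpha(w)$ by at most $3$. We call all pairs of a row vertex and a slot with these two properties {\em potential fan edges}. There are $O(K)$ of them at each row vertex.

\subsection{Avoiding multiple edges}

The {\em difference} of an edge $uv$ is $\pm(\lambda(u)-\lambda(v))\in\Z_n$. We exclude the following events.
\begin{enumerate}[(E1)]
\item An edge of type (I) has difference $0$, $n/2$, or $y(a)-y(b)+\delta$, where $a$ or $b$ is plain and $\delta\in\{0,\pm1\}$.
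\item An edge of type (I) has the same difference as another edge of type (I) or (II).
\item An edge of type (I), from $u$ to $u'+\omega$, has the same difference as a potential fan edge at a given row vertex $w\neq u,u'$.
\item We have $\lambda(u)=\lambda(u')$ for distinct row vertices $u$, $u'$ of the same class which satisfy $|j_\beta(u)-j_\beta(u')|\leq8$ for some other class $\beta$, or have a common neighbour in $A^0$ or in $Y+1$.
\end{enumerate}

\begin{lemma}\label{lem:fine}
For large $K$, the values $k(u)$ can be chosen so that none of these events occurs.
\end{lemma}

\begin{proof}
Each event involves at most four variables. By the local lemma, it suffices to show that the events involving a given variable have total probability $O(1/K)$.

For an edge of type (I), $\lambda(u)-\lambda(u')-\omega$ is uniformly distributed on $K^2$ elements of an interval of length $Q$. The possible differences of an edge of type (II), or of all potential fan edges at one vertex, lie in $O(1)$ such intervals. Conversely, an interval of length $Q$ is compatible with only $O(1)$ pairs of distinct values of $s$. By this fact and Lemma~\ref{lem:schedule}, it contains $O(K)$ of the elements listed in (E1), and it contains possible differences of
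\begin{itemize}
\item $O(1)$ edges of type (I),
\item $O(K)$ edges of type (II), and
\item potential fan edges at $O(1)$ row vertices.
\end{itemize}
Hence each variable lies in $O(1)$ events (E1) and (E3) of positive probability, and each has probability $O(K)/K^2$.

An event (E2) has probability $O(1/K)$. Indeed, if the edge of type (I) involves a variable which the other edge does not, we can vary this variable. Otherwise the two edges have the same $u$, $u'$ and different $\omega$, and the event prescribes $2(\lambda(u)-\lambda(u'))$. Each variable lies in $O(1)$ events (E2) of positive probability, apart from $O(K)$ events which compare one of its edges of type (I) with an edge of type (II) at a third row vertex. These have probability $O(1/K^2)$.

Finally, consider (E4) for a given $u$. The vertex $u'$ must have the same class and position as $u$. The first alternative then leaves $O(1)$ choices, by Lemma~\ref{lem:schedule}. So does the second, since $u'$ lies on one of boundedly many rows. Each of these events has probability $1/K$.
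\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cyclic}]
Fix a choice as in Lemma~\ref{lem:fine}. We verify the hypotheses of Lemma~\ref{lem:contract}.

For vertices of $A^0$, condition (a) follows from (V). For a row vertex $u$, the link of $u\lambda(u)$ is the join of the two points $u^\pm$ with the link of the quadrilateral. It is induced in the link of $\lambda(u)$, by the description of the derived subdivision and because $u^-u^+\lambda(u)$ is not a face.

For (b), no edge other than the $u\lambda(u)$ has difference $0$ or $n/2$, by (E1), (S) and the fact that differences of type (II) are small integers not divisible by $3$. So it suffices to find the orbits of edges which have the same difference.

\smallskip
{\em Type (I).} If $u$ and $u'$ are consecutive row vertices, then $\lambda(u)u'$, $uu'$ and $u\lambda(u')$ form a triple as allowed in (b). By (E1)--(E3), the only other edges which could have the same difference as an edge of type (I) are fan edges at one of its row vertices, say $u$. Then $u$ is auxiliary, so $\omega=0$ and $u'$ lies on the same row. By (S), the fan edge would end at $\lambda(u')$. But no fan edge of this row does so.

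\smallskip
{\em Type (II).} These edges differ from those of type (III) modulo $3$. If two of them have the same difference, then by (S), the choice of classes and reduction modulo $3$, they have the same end in $Y+1$ and their row vertices have the same slot. This is excluded by (E4).

\smallskip
{\em Type (III).} By (S), two such edges have the same difference only if they have the same image. If both ends of the image are plain, (V) shows that the only coincidences are pairs as allowed in (b). If both ends are slots, it remains to compare two fan edges. Since $\alpha^{**}\neq\alpha$, their row vertices have the same slot, and they end at the same slot. This is excluded by (E4).

Suppose finally that the image joins a plain vertex to a slot $y$. The vertices $\lambda(v)$ of (V) are adjacent neither to slots nor to row vertices. So the edges in question have a common end $p$, and their other ends are $y$ or row vertices $u$ with $\lambda(u)=y$. There is at most one such $u$: if $p$ is a spacer or a vertex of $A^0$ this follows from (E4), and otherwise the trace of $p$ contains only one row edge. If both $pu$ and $py$ are edges, then $p$ is not a spacer, since $u$ is joined to no spacer of its own tape. So either the trace of $p$ is the quadrilateral containing $uy$, or $p$ is an end of the row of $u$ and equals $u^\pm$. In both cases $puy$ is a triangle.

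\smallskip
Thus $\lambda(X)$ is a combinatorial manifold on the vertex set $O=\Z_n$, and it is equivariantly PL homeomorphic to $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
Put $R=\lceil\sqrt t\,\rceil$ and $L=C_1R$. Apply Lemma~\ref{lem:rows} with the trivial group, with $Z$ a single ridge $\rho$, and with $\gamma$ a traversal of a spanning tree of the dual graph not crossing $\rho$. Replace $A$ by $\G$. Define $\lambda$ on the row vertices as above, using labels in $\Z$, and let it fix all other vertices. Now $\omega=0$ always, and there are no edges of type (II). The preceding argument shows that Lemma~\ref{lem:contract} applies. The remaining vertices are those of $A^0$ and $T$, and there are $O(KL)=O(\sqrt t)$ of them.
\end{proof}

\section{Proof of Theorems \ref{thm:three} and \ref{thm:examples}}

\subsection{Dimension three}

In dimension three, the degree bound costs only a constant factor.

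\begin{lemma}\label{lem:degree}
Every closed connected $3$-manifold $M$ has a triangulation with $O(c(M))$ tetrahedra whose degrees are bounded by a universal constant.
\end{lemma}

\begin{proof}
Consider the handle decomposition dual to a face pairing of $c(M)$ tetrahedra. It has $O(c(M))$ handles, and the attaching curves of the $2$-handles have total length $O(c(M))$. Using zigzag triangulations of polygons, we triangulate the union of the handles of index at most two with bounded degree and $O(c(M))$ tetrahedra. It remains to fill a $2$-sphere $S$ of bounded degree with $m$ vertices by a ball of bounded degree with $O(m)$ tetrahedra.

Let $m\geq5$. Call a vertex {\em heavy} if its degree exceeds $100$, and {\em light} otherwise. There are $h<6m/100$ heavy vertices. An edge $vu$ satisfies the link condition if $u$ lies on no chord of the link of $v$. We count the light vertices $v$ for which every such $u$ is heavy.

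If the link of $v$ has no chord, then $v$ has at least three heavy neighbours. By planarity there are at most $2h$ such $v$. If there is a chord $ab$, then on each side of the cycle $vab$ some vertex of the link lies on no chord. We get heavy neighbours $u$, $u'$ of $v$ whose common neighbours lie in $\{v,a,b\}$. The pairs $uu'$ obtained in this way, one for each $v$, form a planar graph, and each arises at most three times. So there are at most $9h$ such $v$.

Hence at least $m-12h>m/4$ vertices lie on an edge which has two light ends and satisfies the link condition. Contract $\Omega(m)$ of these edges, pairwise far apart. This gives a sphere $S'$ in which the new vertices have degree at most $200$ and no other degree has increased. A layer $S^2\times[0,1]$ between $S$ and $S'$ can be triangulated with $O(m)$ tetrahedra, using finitely many models. Repeat until a tetrahedron can be inserted. The sizes of the layers decrease geometrically.
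\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
A closed combinatorial $3$-manifold with $n$ vertices has $f_3=f_1-n\leq n(n-3)/2$ tetrahedra. This gives the lower bound in (i). Dividing by a free action of $\Z_n$ gives the necessary condition in (ii). The other assertions of (i) and (ii) follow from Lemma~\ref{lem:degree} and Theorems~\ref{thm:cyclic} and \ref{thm:few}.

The bound on $f_3$ also shows that there are $2^{O(n^2\log n)}$ complexes. For the lower bound we use the standard count of covers \cite{BGLM}. Fix a closed non-arithmetic hyperbolic $3$-manifold whose fundamental group maps onto a non-abelian free group. It has $2^{\Omega(k\log k)}$ pairwise non-homeomorphic connected covers of degree at most $k$. By (i), each can be triangulated with $O(\sqrt k)$ vertices.
\end{proof}

\subsection{Higher dimensions}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
In each case we find free actions of $\Z_n$ whose quotients have triangulations of bounded degree with $o(n)$ facets, and apply Theorem~\ref{thm:cyclic}. Constants may now depend on the given group or manifold.

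\smallskip
(i) Take a closed orientable PL $4$-manifold with fundamental group $\pi\times\Z$, and a loop representing a generator $g$ of the second factor. As in Steps 1 and 2 of the proof of Lemma~\ref{lem:place}, $O(\log n)$ moves of bounded cost produce a thickening of a single loop representing $g^n$. Replace this copy of $S^1\times D^3$ by $D^2\times S^2$, using finitely many models. The result has $O(\log n)$ facets and fundamental group $\pi\times\Z_n$. Its cover corresponding to $\pi$ is the required manifold.

\smallskip
(ii) Write $P=\tilde P/\Gamma$. Here $\tilde P\subset\mathbb C^m\setminus\{0\}$ is a closed smooth submanifold of dimension $e<2m$, invariant under the torus $T^m$ and transverse to all coordinate subspaces, and $\Gamma\subset T^m$ is a finite group acting freely. For spheres and lens spaces $\tilde P$ is the unit sphere. For moment-angle manifolds it is the usual intersection of quadrics \cite{BP}, and $\Gamma$ is trivial.

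For $h\in T^m$ put $\|h\|=\prod_i|1-h_i|$. Let $n>|\Gamma|$ be prime, and choose the coordinates of $g\in T^m$ independently and uniformly among the primitive $n$-th roots of unity. For $\eta\in\Gamma$ and $0<j<n$, the mean of $|1-\eta_ig_i^j|^{-1}$ is $O(\log n)$. So for some $g$ we have
\[
\sum_{\eta\in\Gamma}\ \sum_{0<j<n}\|\eta g^j\|^{-1}=O(n\log^mn).
\]
The group $\Gamma\times\langle g\rangle$ acts freely on $\tilde P$. Let $N$ be the quotient, and let $\delta(z)$ be the least value of $|z-hz|$ over its non-trivial elements $h$. The inequality of arithmetic and geometric means gives $|z-hz|\geq(\|h\|\prod_i|z_i|)^{1/m}$, and the non-trivial elements of $\Gamma$ have displacement bounded below. As $e/m<2$, transversality shows that $\prod_i|z_i|^{-e/m}$ is integrable on $\tilde P$. Hence
\[
\int_N\delta^{-e}=O\big(n^{-1}(n\log^mn)^{e/m}\big)=o(n).
\]

The function $\delta$ is bounded and $2$-Lipschitz, and the injectivity radius of $N$ is at least a constant multiple of $\delta$. A partition of unity gives a smooth function $\tilde\delta$ comparable with $\delta$ whose $i$-th derivatives are $O(\delta^{1-i})$. Multiply the metric of $N$ by $\tilde\delta^{-2}$. The new metric has volume $o(n)$, and has bounded curvature and injectivity radius bounded below, uniformly in $n$. Under such bounds, a closed Riemannian manifold has a smooth triangulation of bounded degree in which the number of facets is at most a constant times the volume \cite{BDG}. Its product with a fixed triangulation of $X$ is the required triangulation of $(X\times P)/\Z_n$.

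\smallskip
(iii) Each of these groups $E$ is a principal bundle over a sphere $S$ of odd dimension $e\geq3$, with a compact connected structure group $F$. Its clutching class lies in the finite group $\pi_{e-1}(F)$. Let $n$ be a large prime congruent to $1$ modulo the order of this group, and take $N=S/\Z_n$ as in (ii). Pull the bundle back along the map $N\to S$ of degree one which collapses the complement of a facet. The total space is a product outside this facet, and over the facet we use a fixed model. So it has a triangulation of bounded degree with $o(n)$ facets. Its $n$-fold cover is the pullback of $E$ along a map $S\to S$ of degree $n$, which is isomorphic to $E$.
\end{proof}

{\footnotesize
\begin{thebibliography}{99}
\bibitem{AS} N.~Alon and J.~H. Spencer. {\em The Probabilistic Method}. Wiley, 4th edition, 2016.
\bibitem{Ar} M.~A. Armstrong. Extending triangulations. {\em Proc. Amer. Math. Soc.}, 18, 1967.
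\bibitem{BDG} J.-D. Boissonnat, R.~Dyer and A.~Ghosh. Delaunay triangulation of manifolds. {\em Found. Comput. Math.}, 18, 2018.
\bibitem{BP} V.~M. Buchstaber and T.~E. Panov. {\em Toric Topology}. Amer. Math. Soc., 2015.
\bibitem{BGLM} M.~Burger, T.~Gelander, A.~Lubotzky and S.~Mozes. Counting hyperbolic manifolds. {\em Geom. Funct. Anal.}, 12, 2002.
\bibitem{BS} B.~A. Burton and J.~Spreer. Combinatorial Seifert fibred spaces with transitive cyclic automorphism group. arXiv:1404.3005.
\bibitem{ET} P.~Erd\H{o}s and P.~Tur\'an. On a problem of Sidon in additive number theory, and on some related problems. {\em J. London Math. Soc.}, 16, 1941.
\bibitem{Ja} S.~Janson. Large deviations for sums of partly dependent random variables. {\em Random Structures Algorithms}, 24, 2004.
\bibitem{JR} M.~Jungerman and G.~Ringel. Minimal triangulations on orientable surfaces. {\em Acta Math.}, 145, 1980.
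\bibitem{KoL} E.~G. K\"ohler and F.~H. Lutz. Triangulated manifolds with few vertices: vertex-transitive triangulations~I. arXiv:math/0506520.
\bibitem{KL1} W.~K\"uhnel and G.~Lassmann. Neighborly combinatorial $3$-manifolds with dihedral automorphism group. {\em Israel J. Math.}, 52, 1985.
\bibitem{KL2} W.~K\"uhnel and G.~Lassmann. Permuted difference cycles and triangulated sphere bundles. {\em Discrete Math.}, 162, 1996.
\bibitem{LP} M.~Lackenby and J.~S. Purcell. The triangulation complexity of elliptic and sol $3$-manifolds. {\em Math. Ann.}, 390, 2024.
\bibitem{LMR} F.~T. Leighton, B.~M. Maggs and S.~B. Rao. Packet routing and job-shop scheduling in $O$(congestion + dilation) steps. {\em Combinatorica}, 14, 1994.
\bibitem{Lu} F.~H. Lutz. Triangulated manifolds with few vertices: geometric $3$-manifolds. arXiv:math/0311116.
\bibitem{LSS} F.~H. Lutz, T.~Sulanke and E.~Swartz. $f$-vectors of $3$-manifolds. {\em Electron. J. Combin.}, 16(2), 2009.
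\bibitem{Ne} E.~Nevo. Higher minors and Van Kampen's obstruction. {\em Math. Scand.}, 101, 2007.
\bibitem{New} A.~Newman. Small simplicial complexes with prescribed torsion in homology. {\em Discrete Comput. Geom.}, 62, 2019.
\bibitem{Ri} G.~Ringel. Wie man die geschlossenen nichtorientierbaren Fl\"achen in m\"oglichst wenig Dreiecke zerlegen kann. {\em Math. Ann.}, 130, 1955.
\bibitem{Ro} T.~Rothvo\ss. A simpler proof for $O$(congestion + dilation) packet routing. In {\em Integer Programming and Combinatorial Optimization}, Springer, 2013.
\bibitem{RS} C.~P. Rourke and B.~J. Sanderson. {\em Introduction to Piecewise-Linear Topology}. Springer, 1972.
\bibitem{Sp} J.~Spreer. Combinatorial $3$-manifolds with transitive cyclic symmetry. {\em Discrete Comput. Geom.}, 51, 2014.
\bibitem{Sw} E.~Swartz. Face enumeration: from spheres to manifolds. {\em J. Eur. Math. Soc.}, 11, 2009.
\bibitem{Wa} D.~W. Walkup. The lower bound conjecture for $3$- and $4$-manifolds. {\em Acta Math.}, 125, 1970.
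\end{thebibliography}
}

\end{document}
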